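# The sharp Callias index theorem for spectral triples, with an extension to rough potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulz-Baldes and Stoiber proved that the index of a Callias-type operator $\kappa D+iH$ on a semifinite spectral triple equals an index pairing, provided $[D,H]$ is bounded relative to $H$ and $\kappa$ is small. We prove the formula whenever $H$ has Lipschitz resolvent and $\pm i[D,H]\le bH^2$ holds modulo the algebra with $\kappa b<2$. We show that the constant $2$ is optimal. We also prove the formula for potentials that are not differentiable. The results cover odd and even triples, bounded and unbounded potentials, and both semifinite and $K$-theory-valued indices. One consequence is an "index = spectral flow" theorem for operators with varying domains.

## 1. Introduction

Let $D$ be the Dirac operator of a spectral triple over a $C^*$-algebra $\mathcal A$. Let $H$ be a self-adjoint multiplier with spectral gap $(-g,g)$ modulo $\mathcal A$, and put $R=(H+i)^{-1}$. The abstract Callias theorem asserts that $\kappa D+iH$ is Fredholm and that
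$$\operatorname{Ind}(\kappa D+iH)=\langle [H],[D]\rangle .$$

### Previous results

- Schulz-Baldes and Stoiber [SS] proved this, and an even analogue, for semifinite spectral triples when $[D,H]$ or $[D,H]R$ is bounded. Their ranges of $\kappa$ are in the table below.
- Bourne, Kellendonk and Rennie [BKR, Appendix A] treat potentials whose Cayley transform $u$ lies in the unitisation of $\mathcal A$. They work on the closure of the range of $u-1$. They assume $\|[D,u]\|<2$ and the existence of a special approximate unit.
- On manifolds, following Robbin–Salamon [RS] and Kaad–Lesch [KL], van den Dungen [D2, D3] treats families $H_x$ with compact resolvents and constant domain. He can take $\kappa=1$ if $\hat\delta<\hat c^2/(\hat c+1)$, where $\|[D,H]_xR_x\|\le\hat\delta$ and $|H_x|\ge\hat c$ outside a compact set. In [D1] he treats continuous families with constant domain and small variation near infinity.

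Three further works go in other directions, and we do not claim to contain them. Lesch and Mesland [LM] construct Kasparov products with a commutator bounded relative to $D$ and $H$ jointly; here this requires $R\in\mathcal A$. A Real Robbin–Salamon theorem is proved in [BCDR]. Commutators damped on both sides are used in [SB] for the spectral localizer of a gapped Hamiltonian.

### What is new

**The optimal range of $\kappa$** (Theorems A and D). A single criterion, which measures the commutator only as a quadratic form and only modulo $\mathcal A$, gives the following ranges. None of them can be enlarged.

| Hypothesis | Previous range | Range proved here |
|---|---|---|
| $H$ and $[D,H]$ bounded | $\kappa\lVert[D,H]\rVert<g^2/2$ [SS] | $\kappa\lVert[D,H]\rVert<2g^2$ |
| $[D,H]R$ bounded | $\kappa\lVert[D,H]R\rVert\le g^2/\sqrt{1+g^2}$ [SS] | $\kappa\lVert[D,H]R\rVert<2g^2/\sqrt{1+g^2}$ |
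| $[D,R]$ bounded, $R\in\mathcal A$ | $\kappa\lVert[D,R]\rVert<1$, with an extra hypothesis [BKR] | $\kappa\lVert[D,R]\rVert<2$ |
| $[D,R]$ bounded | none that we know of | $\kappa\lVert[D,R]\rVert<2g^2/(1+g^2)$ |

The condition of [D2, D3] improves to $\hat\delta<2\hat c^2/\sqrt{1+\hat c^2}$.

**No differentiability** (Theorems B and C). The commutator hypothesis on $H$ can be removed for general spectral triples. For bounded $H$, the formula holds whenever the Fredholm estimate is uniform as $\kappa\to0$.

**Varying domains** (Corollary 2). On a manifold, the constant-domain hypothesis can be replaced by the assumption that the resolvent is $C^1$. The family need not be Riesz continuous.

## 2. Setting and results

### 2.1 Conventions

Let $E$ be a Hilbert $C^*$-module, with inner product linear in the second variable. Write $|\psi|^2=\langle\psi,\psi\rangle$ and $\operatorname{Re}x=\frac12(x+x^*)$. "Self-adjoint" always includes "regular" [La].

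Fix a group of unitaries on $E$, and let $\mathcal N$ be its commutant in the adjointable operators. An unbounded operator is *affiliated* if it commutes with the group. Fix a closed two-sided ideal $\mathcal K\subset\mathcal N$, and write $\equiv$ for equality modulo $\mathcal K$. We use the same letters for matrices over $\mathcal N$ and $\mathcal K$.

An operator between ranges of projections in $\mathcal N$ that is invertible modulo $\mathcal K$ has an index $\operatorname{Ind}\in K_0(\mathcal K)$, with the usual properties. There are two main cases.

- $E$ is a Hilbert space, $(\mathcal N,\tau)$ is a semifinite von Neumann algebra, and $\mathcal K$ is the ideal of $\tau$-compact operators. Then $\tau_*\operatorname{Ind}$ is the Breuer index used in [SS]; see [KNR].
- The group is trivial and $\mathcal K$ is the ideal of compact operators on $E$.

We use three standard facts.

**(F1)** If $S$ is self-adjoint and affiliated, and $x\in\mathcal N$ has range in $\operatorname{Dom}S$, then $Sx\in\mathcal N$. This follows from the closed graph theorem.

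**(F2)** A densely defined symmetric operator $S$ is self-adjoint if $S\pm i$ are surjective [La, Lemma 9.8]. It is also self-adjoint if $S$ is surjective. Indeed, $S^{-1}$ then exists and is bounded and self-adjoint, and $S\pm i=(1\pm iS^{-1})S$.

**(F3)** Consider a norm-continuous path of operators between Banach spaces, each bounded below. If one of them is surjective, then all are.

### 2.2 Triples and potentials

Let $D$ be self-adjoint and affiliated. Call $x\in\mathcal N$ *Lipschitz* if $x$ and $x^*$ preserve $\operatorname{Dom}D$ and $[D,x]$ is bounded. The Lipschitz elements form a $*$-algebra. It is closed under inversion, by the Neumann series for $(x^*x)^{-1}$.

Let $\mathcal A\subset\mathcal N$ be a $C^*$-algebra whose Lipschitz elements are dense, and suppose $\mathcal A(D+i)^{-1}\subset\mathcal K$. Operators on $E$ act diagonally on $E\oplus E$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

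- In the *odd case*, put $\mathcal B=\mathcal A$. An operator on $E$ is *admissible* if it is self-adjoint and affiliated.
- In the *even case*, a self-adjoint unitary $\gamma\in\mathcal N$ commutes with $\mathcal A$ and anticommutes with $D$. Put $\mathcal B=M_2(\mathcal A)$. An operator on $E\oplus E$ is *admissible* if it is self-adjoint and affiliated, commutes with $\gamma$, and anticommutes with $\sigma_3$. It thus has the form $\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$.

A *potential* is an admissible operator $H$ such that $R=(H+i)^{-1}$ satisfies $R\mathcal B+\mathcal BR\subset\mathcal B$, and
$$g:=\sup\{r>0:\ u(H)\in\mathcal B\text{ for all }u\in C_c(-r,r)\}\in(0,\infty].$$
Then $u(H)$ is a multiplier of $\mathcal B$ for every $u\in C_0(\mathbb R)$.

Every asymptotically invertible multiplier in the sense of [SS] is a potential. Indeed, $H^2+V\ge g_0^2$ with $V\in\mathcal B$ gives $(1+g_0^2)R^*R\le1$ modulo $\mathcal B$, and hence $g\ge g_0$.

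Call a potential *tame* if every element of $\mathcal B$ is a norm limit of operators $(H+i)e$, where $e\in\mathcal B$ is Lipschitz and has range in $\operatorname{Dom}H$.

- Every bounded potential is tame: given $a\in\mathcal B$, approximate $Ra$ by Lipschitz elements.
- Every potential with Lipschitz $R$ is tame: take $e=Ra$ with $a$ Lipschitz.

### 2.3 The Callias operator and the pairing

In the odd case put $\mathsf D=D\sigma_1$, $\gamma=\sigma_2$ and $\Gamma=\sigma_3$. In the even case put $\mathsf D=D$ and $\Gamma=\gamma\sigma_3$. In both cases the following hold on $E\oplus E$:

- $\gamma$ anticommutes with $\mathsf D$ and commutes with $H$ and $\mathcal B$;
- $\Gamma$ anticommutes with $\mathsf D$ and $\gamma H$;
- $\Gamma\mathcal B\Gamma=\mathcal B$ and $\Gamma H\Gamma=\pm H$.

Let $W=\operatorname{Dom}D\cap\operatorname{Dom}H$, taken in $E$ or $E\oplus E$ as appropriate. Define
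$$L_\kappa=\kappa\mathsf D+\gamma H\quad\text{on }W.$$
Its component from $\{\Gamma=1\}$ to $\{\Gamma=-1\}$ is the Callias operator of [SS]:
$$\kappa D+iH\quad\text{(odd case)},\qquad \begin{pmatrix}T_+&\kappa D_0^*\\ \kappa D_0&-T_-^*\end{pmatrix}\quad\text{(even case)}.$$
Here $T_\pm$ and $D_0$ are the components of $T$ and $D$ with respect to $\gamma$.

For a $\Gamma$-odd $X\in\mathcal N$ that is invertible modulo $\mathcal K$, let $\operatorname{ind}X$ be the index of the same component. Put $F(t)=t(1+t^2)^{-1/2}$. A $\Gamma$-odd self-adjoint affiliated operator $L$ is *Fredholm* if $F(L)$ is invertible modulo $\mathcal K$. In that case $\operatorname{ind}L:=\operatorname{ind}F(L)$.

Choose a continuous, odd, nondecreasing function $G$ that equals $1$ on $[r,\infty)$ for some $r<g$. Put $U=-e^{i\pi G(H)}\in1+\mathcal B$. The pairing is that of [SS], with the same signs.

- **Odd case.** With $P=\frac12(1+F(D))$, put
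$$\langle[H],[D]\rangle=\operatorname{Ind}\big(1+P(U-1)\big).$$
In a von Neumann algebra this operator is congruent to $P'UP'+1-P'$, where $P'$ is the positive spectral projection of $D$.

- **Even case.** Perform the usual doubling. Replace $F(D)$, $\gamma$ and $U$ by
$$\tilde F=\begin{pmatrix}F(D)&Q\\Q&-F(D)\end{pmatrix},\qquad\tilde\gamma=\gamma\oplus(-\gamma),\qquad\tilde U=U\oplus1,$$
where $Q=(1+D^2)^{-1/2}$. Let $p_\pm$ be the parts of the projection $p=\frac12(1+\sigma_3\tilde U)$ in $\{\tilde\gamma=\pm1\}$. Put
$$\langle[H],[D]\rangle=\operatorname{Ind}\big(p_+\tilde Fp_-:\operatorname{Ran}p_-\to\operatorname{Ran}p_+\big).$$

We say that **the index formula holds at $\kappa$** if $L_\kappa$ is self-adjoint on $W$, is Fredholm, and satisfies $\operatorname{ind}L_\kappa=\langle[H],[D]\rangle$ in $K_0(\mathcal K)$.

### 2.4 Results

For admissible $M$, the quadratic form of $i[D,M]$ is
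$$q_M(\psi)=2\operatorname{Re}\langle D\psi,iM\psi\rangle,\qquad\psi\in\operatorname{Dom}D\cap\operatorname{Dom}M.$$

**Theorem A (sharp threshold).** *Let $H$ be a potential with Lipschitz resolvent $R$. Let $\beta$ be the infimum of all $b>0$ for which there is $V=V^*\in\mathcal B$ with*
$$\pm q_H(\psi)\le b|H\psi|^2+\langle\psi,V\psi\rangle\qquad(\psi\in W).$$
*Then the index formula holds at every $\kappa>0$ with $\kappa\beta<2$. Moreover,*
$$\beta\le(1+g^{-2})\|[D,R]\|,\qquad\beta\le\frac{\sqrt{1+g^2}}{g^2}\|[D,H]R\|,\qquad\beta\le\frac{\|[D,H]\|}{g^2}.\tag{1}$$

The first bound always applies. The second applies when $[D,R]=-RZ$ for some $Z\in\mathcal N$, which we denote by $[D,H]R$. This holds under the hypotheses of [SS]. The third applies when $H$ is bounded and Lipschitz. For $g=\infty$ the bounds are read as limits.

The next theorem assumes no bound on a commutator with $H$ or $R$.

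**Theorem B (comparison criterion).** *Let $H$ be a tame potential. Let $M$ be admissible, with $(M+i)^{-1}$ Lipschitz and $\operatorname{Dom}M=\operatorname{Dom}H$. Suppose that for some $\kappa_1,\varepsilon>0$ and $V=V^*\in\mathcal B$,*
$$2\operatorname{Re}\langle M\psi,H\psi\rangle\pm\kappa_1q_M(\psi)\ \ge\ \varepsilon\big(|M\psi|^2+|\psi|^2\big)-\langle\psi,V\psi\rangle\qquad(\psi\in W).\tag{2}$$
*Then the index formula holds at every $\kappa\in(0,\kappa_1]$.*

Both theorems rest on the following principle.

**Theorem C (uniform Fredholmness suffices).** *Let $H$ be a tame potential, for example any bounded potential. For small $\kappa>0$, let $\bar L_\kappa$ be a $\Gamma$-odd self-adjoint affiliated extension of $L_\kappa$. Suppose there are $C>0$ and $a\in\mathcal B$, independent of $\kappa$, such that*
$$\|\psi\|\le C\|\bar L_\kappa\psi\|+\|aR\psi\|\qquad(\psi\in\operatorname{Dom}\bar L_\kappa).\tag{3}$$
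*Then, for all sufficiently small $\kappa$, the operator $\bar L_\kappa$ is Fredholm and $\operatorname{ind}\bar L_\kappa=\langle[H],[D]\rangle$.*

**Corollary 1 (bounded rough potentials).** *Let $H$ be a bounded potential. The index formula holds at $\kappa$ in each of the following cases.*

1. *There is a bounded admissible Lipschitz $M$ with $\kappa\|[D,M]\|<2g\,(g-\|H-M\|)$.*
2. *$G(H)$ is Lipschitz and $\kappa\|[D,G(H)]\|<2g$.*

For small $\kappa$, the first case covers every bounded uniformly continuous potential on $\mathbb R^n$. The second requires regularity only of the regularised sign of $H$.

For the next statement, let $D$ be a Dirac-type operator on a complete Riemannian manifold $\Omega$, tensored with a separable Hilbert space $\mathfrak h$. Let $\mathcal A=C_0(\Omega,\mathcal K(\mathfrak h))$. For a $C^1$ operator function $Y$, write $[D,Y]_x$ for Clifford multiplication by $dY_x$.

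**Corollary 2 (varying domains).** *Let $(H_x)_{x\in\Omega}$ be self-adjoint operators on $\mathfrak h$ whose resolvents $R_x$ are compact and norm-$C^1$ in $x$. Suppose $H_x$ is uniformly invertible outside a compact set. Then the index formula holds at every $\kappa>0$ with*
$$\kappa\,\limsup_{x\to\infty}\|[D,H^{-1}]_x\|<2.$$
*For compact $\Omega$ there is no restriction on $\kappa$. In particular, on the line or the circle, $\operatorname{Ind}(\kappa\partial_x+H)$ equals the spectral flow of $(H_x)$ for these $\kappa$.*

**Theorem D (optimality).**

1. *For every finite $g>0$, in both parities, there is a bounded potential with gap $g$ for which all three bounds in (1) are equalities and $L_\kappa$ is not Fredholm for any $\kappa\ge2/\beta$.*
2. *For every $\kappa>1$ and every integer $k\ge1$, there is a bounded potential on $\mathbb R$ with $g=1$ and $\|[D,H]\|=2$ such that $\kappa D+iH$ is Fredholm of index $k$, while $\langle[H],[D]\rangle=0$.*
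3. *There is a potential with $R\in\mathcal A$ and $\beta=\|[D,R]\|=1$ for which the index formula fails at every $\kappa\ge2$.*
4. *There is a bounded potential for which no $L_\kappa$ is Fredholm. Thus (3) cannot be omitted from Theorem C.*

**Origin of the methods.** Testing the operator against $M\psi$ is the Lyapunov method of dichotomy theory [Co], and is close to Kucerovsky's positivity condition [Ku]. Asymptotic commutation comes from Connes–Higson [CH]. Comparing indices by coupling two operators into an invertible one is used in [SS, §6] and, for lattice approximations, in [A+]. Lemma 6 is related to Kaad's results on products of regular operators [Ka]. Abbondandolo and Majer [AM] showed that index and spectral flow can differ in infinite dimensions. Theorem D(2) produces this effect arbitrarily close to the threshold.

## 3. A bounded model for the pairing

**Lemma 3.** *Let $a\in\mathcal B$ and $v\in C([-\infty,\infty])$. Then $[v(\mathsf D),a]\in\mathcal K$, and $\|[v(\kappa\mathsf D),a]\|\to0$ as $\kappa\to0$. If $v\in C_0(\mathbb R)$, then $av(\mathsf D)\in\mathcal K$.*

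*Proof.* The last claim follows from $a(\mathsf D+i)^{-1}\in\mathcal K$. For the others, approximation reduces us to $v=F$ and $a$ Lipschitz. We use the Baaj–Julg integral formula
$$F(\mathsf D)\xi=\frac1\pi\int_0^\infty\sum_\pm(\mathsf D\pm is)^{-1}\xi\,dt,\qquad s=\sqrt{1+t^2},\quad\xi\in\operatorname{Dom}\mathsf D.\tag{4}$$
The commutator $[(\mathsf D\pm is)^{-1},a]$ lies in $\mathcal K$ and has norm at most $s^{-2}\|[\mathsf D,a]\|$. Hence $[F(\mathsf D),a]$ lies in $\mathcal K$ and has norm at most $\|[\mathsf D,a]\|$. Now replace $\mathsf D$ by $\kappa\mathsf D$. ∎

**Lemma 4.** *Let $c\in C_c(-g,g)$ be even and nonnegative. Let $h\in C_b(\mathbb R)$ be odd and nonnegative on $[0,\infty)$. Suppose $\inf(c+|h|)>0$. Then*
$$X=F(\mathsf D)c(H)+\gamma h(H)$$
*is invertible modulo $\mathcal K$, and $\operatorname{ind}X=\langle[H],[D]\rangle$.*

*Proof.* Write $c$ and $h$ also for $c(H)$ and $h(H)$. Since $c$ and $ch$ lie in $\mathcal B$, Lemma 3 gives $hF(\mathsf D)c\equiv F(\mathsf D)ch$. Therefore $X^2\equiv c^2+h^2$, which is invertible.

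The allowed pairs $(c,h)$ form a convex set, so the index does not depend on the pair. Take $c=\cos(\frac\pi2G)$ and $h=\sin(\frac\pi2G)$. Then $w=c+ih$ is unitary and $U=-w^2$.

In the odd case the relevant component of $X$ is $F(D)c+ih=2Pc-w^*$. The claim follows from
$$-(2Pc-w^*)w=1-P(w^2+1)=1+P(U-1).$$

In the even case, pass to the doubled space and replace $c,h$ by $c\oplus0$ and $h\oplus\sigma_1$. Modulo $\mathcal K$, this changes $X$ into $X\oplus(-\gamma\sigma_1)$, so the index is unchanged. Put $\pi_0=\frac12(1+\sigma_3)$ and $\pi_1=1-\pi_0$. Since $\sigma_3w\sigma_3=w^*$, we have $p=w^*\pi_1w$.

Identify the two eigenspaces of $\tilde\gamma$ by the unitary $\tilde F$, and denote restrictions to them by subscripts $\pm$. The relevant component of $X$ becomes
$$(c_++h_+)\pi_0+(c_--h_-)\pi_1.$$
Conjugating by $\pi_0-i\pi_1$ gives $w_+^*\pi_0+w_-^*\pi_1$. Multiplying on the left by $w_+$ gives the triangular operator $\pi_0+w_+w_-^*\pi_1$. Its index is that of $\pi_1w_+w_-^*\pi_1$ on $\operatorname{Ran}\pi_1$. This is the index of
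$$p_+p_-=w_+^*(\pi_1w_+w_-^*\pi_1)w_-:\operatorname{Ran}p_-\to\operatorname{Ran}p_+.\qquad∎$$

## 4. Proof of Theorem C

Write $L$ for $\bar L_\kappa$. Fix $0<r<g$ and put $h(t)=\max(-r,\min(t,r))$. Choose even functions $f\in C_c(-r,r)$ and $c\in C_c(-g,g)$ with values in $[0,1]$, such that $f=1$ near $0$ and $c=1$ on $[-r,r]$.

Abbreviate $v_H=v(H)$ and $v_D=v(\kappa\mathsf D)$, and define
$$X=c_Hh_Dc_H+\gamma h_H,\qquad\chi=f_Hf_D.$$
The operator $X$ is self-adjoint and $\Gamma$-odd, with $\|X\|\le2r$. It is congruent to $rF(\mathsf D)c_H^2+\gamma h_H$. By Lemma 4,
$$\operatorname{ind}X=\langle[H],[D]\rangle.$$

We will couple $L$ and $-X$ into an invertible operator. Write $\approx$ when the norm of the difference tends to zero as $\kappa\to0$.

**Step 1: a lower bound for $X$.** Apply Lemma 3 to the elements $c_H$, $c_Hh_H$ and $f_H$ of $\mathcal B$. It gives
$$X^2\approx h_Dc_H^4h_D+h_H^2\ \ge\ h_Df_H^2h_D+h_H^2\approx f_Hh_D^2f_H+h_H^2$$
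and $\chi^*\chi\approx f_Hf_D^2f_H$. Let $\varepsilon_0=\inf(f^2+h^2)\in(0,1]$. Then
$$X^2+\chi^*\chi\ \ge\ \varepsilon_0f_H^2+h_H^2-o(1)\ \ge\ \varepsilon_0^2-o(1).$$
Hence there is $\varepsilon>0$ such that, for small $\kappa$ and all $\phi$,
$$\max(\|X\phi\|,\|\chi\phi\|)\ge2\varepsilon\|\phi\|.\tag{5}$$

**Step 2: a lower bound for $L$.** We claim that, after decreasing $\varepsilon$,
$$\max(\|L\psi\|,\|\chi^*\psi\|)\ge2\varepsilon\|\psi\|\tag{6}$$
for small $\kappa$ and all $\psi\in\operatorname{Dom}L$. If not, there are $\kappa_n\to0$ and unit vectors $\psi_n$ with $L\psi_n\to0$ and $f_Df_H\psi_n\to0$. In the rest of this step, $\kappa=\kappa_n$.

For real $\lambda\ne0$ put $\rho=(\kappa\mathsf D+\lambda\gamma)^{-1}$. Then $\rho^2=(\kappa^2\mathsf D^2+\lambda^2)^{-1}$, so $\|\rho\|\le|\lambda|^{-1}$. If $e\in\mathcal B$ is Lipschitz with range in $\operatorname{Dom}H$, then $e\rho$ has range in $W$, and
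$$Le\rho=e+(H-\lambda)e\,\gamma\rho+\kappa[\mathsf D,e]\rho.$$
Taking adjoints and applying them to $\psi_n$ gives
$$e^*\psi_n+\rho\gamma\big((H-\lambda)e\big)^*\psi_n\longrightarrow0.\tag{7}$$
The left side is bounded by a constant times $\|(H+i)e\|$, uniformly in $n$. By tameness, (7) therefore holds for every $e\in R\mathcal B$.

Define the seminorm $N(x)=\limsup_n\|x^*\psi_n\|\le\|x\|$. By (7),
$$N(e)\le|\lambda|^{-1}N\big((H-\lambda)e\big)\qquad(e\in R\mathcal B).$$
Let $u\in C_c(0,\infty)$ and $y\in\mathcal B$, and take $\lambda>\max\operatorname{supp}u$. Iterating gives
$$N(u_Hy)\le\|(H/\lambda-1)^ju_H\|\,\|y\|\longrightarrow0\qquad(j\to\infty).$$
The same argument works on the negative half-line. By density,
$$N(u_Hy)=0\quad\text{for all }y\in\mathcal B\text{ and all }u\in C_0(\mathbb R)\text{ with }u(0)=0.\tag{8}$$

Taking $u(t)=tf(t)$ and $y=c_H$ shows that $Hf_H\psi_n\to0$. Now (7), with $e=f_H$ and $\lambda=1$, gives $(1-\rho\gamma)f_H\psi_n\to0$. We have
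$$(1-\rho\gamma)^*(1-\rho\gamma)=F(\kappa\mathsf D)^2,$$
and $|1-f|$ is bounded by a multiple of $|F|$. So $(1-f_D)f_H\psi_n\to0$. Since also $f_Df_H\psi_n\to0$, we obtain $f_H\psi_n\to0$.

By (8), $aR(1-f_H)\psi_n\to0$ as well. Hence $aR\psi_n\to0$, which contradicts (3). This proves (6).

**Step 3: coupling.** Choose $0<\eta\le\varepsilon$ with $(3r+1)\eta<\varepsilon^2/4$. By tameness there is a Lipschitz $e\in\mathcal B$, with range in $\operatorname{Dom}H$, such that
$$\|(H+i)(e-f_H)\|\le\eta.$$
Replacing $e$ by $\frac12(e+\Gamma e\Gamma)$ preserves these properties, so we may assume that $e$ is $\Gamma$-even.

Put $k=ef_D\in\mathcal K$. Then $\|k-\chi\|\le\eta$. So (5) and (6) hold with $k$ in place of $\chi$ and $\varepsilon$ in place of $2\varepsilon$.

Since $tf(t)=h(t)f(t)$, we have
$$Lk=e\,h_Df_D+\gamma He\,f_D+\kappa[\mathsf D,e]f_D.$$
On the other hand, $cf=f$, and Lemma 3 gives $f_Hf_Dh_H\approx f_Df_Hh_H\approx Hf_Hf_D$. Hence
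$$\chi X\approx f_Hh_Df_D+\gamma Hf_Hf_D.$$
For small $\kappa$ it follows that
$$\|Lk-kX\|\le(3r+1)\eta+o(1)\le\varepsilon^2/4.$$

Consider the self-adjoint operator
$$\hat L=\begin{pmatrix}L&k\\k^*&-X\end{pmatrix},$$
which is odd for $\Gamma\oplus(-\Gamma)$. Expanding,
$$|\hat L(\psi,\phi)|^2=|L\psi|^2+|k^*\psi|^2+|X\phi|^2+|k\phi|^2+2\operatorname{Re}\langle\psi,(Lk-kX)\phi\rangle.$$
Thus $\|\hat L(\psi,\phi)\|^2\ge\frac12\varepsilon^2\max(\|\psi\|,\|\phi\|)^2$, and $\hat L$ is invertible.

The bounded operator $\hat L\big((1+L^2)^{-1/2}\oplus1\big)$ is then invertible and odd. It is congruent to $F(L)\oplus(-X)$. So $L$ is Fredholm. Since the grading on the second summand is reversed, $\operatorname{ind}L-\operatorname{ind}X=0$. ∎

## 5. Proof of Theorem B

**Lemma 5.** *Let $M$ be admissible, with $S=(M+i)^{-1}$ Lipschitz. For $\psi\in\operatorname{Dom}D\cap\operatorname{Dom}M$,*
$$q_M(\psi)=-i\big\langle(M-i)\psi,\,[D,S](M+i)\psi\big\rangle.\tag{9}$$
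*In particular, $\pm q_M(\psi)\le\|[D,S]\|\,(|M\psi|^2+|\psi|^2)$.*

*Proof.* We use Friedrichs' mollifier argument. Put $\phi=(M+i)\psi$ and $j_n=(1+iD/n)^{-1}$. Then $j_n\to1$ strongly, and
$$DSj_n\phi=j_nD\psi+(1-j_n)[D,S]j_n\phi\longrightarrow D\psi.$$
Since $S^*(M-i)\psi=\psi$,
$$\langle(M-i)\psi,[D,S]j_n\phi\rangle=\langle(M-i)\psi,DSj_n\phi\rangle-\langle D\psi,j_n\phi\rangle.$$
The right side tends to $\langle M\psi,D\psi\rangle-\langle D\psi,M\psi\rangle=iq_M(\psi)$. ∎

**Lemma 6.** *Let $\Delta$ be self-adjoint. Let $Y$ be bounded and self-adjoint, and suppose that it preserves $\operatorname{Dom}\Delta$. Suppose that $\delta=\Delta Y+Y\Delta$ is bounded with $\|\delta\|\le1$. Then $1+\Delta Y$ is surjective on its natural domain $\{\phi:Y\phi\in\operatorname{Dom}\Delta\}$.*

*Proof.* The operator $Y\Delta-\delta/2=\delta/2-\Delta Y$ is skew-symmetric on $\operatorname{Dom}\Delta$. Let $A$ be its closure, and put $Z_t=1+t\delta/2-A$ for $|t|\le1$.

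We have $\operatorname{Re}\langle\phi,Z_t\phi\rangle\ge\frac12|\phi|^2$, so each $Z_t$ is bounded below for the graph norm of $A$. Since $\Delta Y$ is closed on its natural domain, $Z_1\subset1+\Delta Y$. By (F3), it suffices to show that $Z_{-1}\supset1-Y\Delta$ has dense range.

Put $\rho_n=(1+\Delta^2/n^2)^{-1/2}$ and $\Delta_n=\Delta\rho_n=nF(\Delta/n)$. For real $s\ne0$,
$$(\Delta+is)^{-1}Y+Y(\Delta-is)^{-1}=(\Delta+is)^{-1}\delta(\Delta-is)^{-1}.$$
This identity and (4), both applied to $\Delta/n$, give $\|\Delta_nY+Y\Delta_n\|\le\|\delta\|\le1$. So $1-Y\Delta_n$ and $1-\Delta_nY$ have real part at least $\frac12$. They are therefore invertible, with inverses of norm at most $2$.

Let $\xi\in\operatorname{Dom}\Delta$ and $\phi_n=(1-Y\Delta_n)^{-1}\xi$. Then $(1-\Delta_nY)\Delta_n\phi_n=\Delta_n\xi$, and so $\|\Delta_n\phi_n\|\le2\|\Delta\xi\|$. Functional calculus gives $(1-\rho_n)^2\le\Delta_n^2/n^2$. Consequently
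$$(1-Y\Delta)\rho_n\phi_n=\xi-(1-\rho_n)\phi_n\longrightarrow\xi.\qquad∎$$

We now prove Theorem B. The space $W$ contains $(M+i)^{-1}\operatorname{Dom}D$, so it is dense. The graph norms of $M$ and $H$ are equivalent.

**Step 1: the a priori estimate.** On $E\oplus E$ put $\mathsf q(\psi)=2\operatorname{Re}\langle\mathsf D\psi,\gamma M\psi\rangle$. In the odd case,
$$\mathsf q(\psi_1,\psi_2)=q_M(\psi_1)-q_M(\psi_2).$$
In the even case, $\mathsf q(\psi)=-q_M(e^{i\pi\gamma/4}\psi)$, and $e^{i\pi\gamma/4}$ commutes with $H$, $M$ and $V$. In both cases, (2) and the inequality of Lemma 5 therefore hold with $\mathsf q$ in place of $q_M$.

Taking convex combinations of the two signs in (2), we get for $0<\kappa\le\kappa_1$
$$2\operatorname{Re}\langle\gamma M\psi,L_\kappa\psi\rangle\ge\varepsilon\big(|M\psi|^2+|\psi|^2\big)-\langle\psi,V\psi\rangle.\tag{10}$$
By the Cauchy–Schwarz inequality, $\varepsilon\|(M+i)\psi\|\le2\|L_\kappa\psi\|+\|V\psi\|$. Hence there are $C>0$ and $a\in\mathcal B$, independent of $\kappa\le\kappa_1$, with
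$$\|\psi\|+\|H\psi\|\le C\|L_\kappa\psi\|+\|a\psi\|.\tag{11}$$

**Step 2: self-adjointness.** Fix $\kappa\le\kappa_1$. Put
$$Y=(\gamma M+\Gamma)^{-1}=\gamma M(1+M^2)^{-1}+\Gamma(1+M^2)^{-1}.$$
Both functions of $M$ on the right are Lipschitz, and $\gamma$ and $\Gamma$ anticommute with $\mathsf D$. So $Y$ preserves $\operatorname{Dom}\mathsf D$, and $\mathsf DY+Y\mathsf D$ is bounded.

Choose
$$s>\kappa\max\big(\|\mathsf DY+Y\mathsf D\|,\ \|[D,(M+i)^{-1}]\|\big),$$
and put $L'=\kappa\mathsf D+s\gamma M$ on $W$. Then
$$(L'+s\Gamma)Y=s\big(1+\tfrac\kappa s\mathsf DY\big).$$
By Lemma 6, $L'+s\Gamma$ is surjective. By (F2) it is self-adjoint, and hence so is $L'$.

Lemma 5 gives $2\operatorname{Re}\langle\gamma M\psi,L'\psi\rangle\ge s|M\psi|^2-s|\psi|^2$. Combine this with (10). For the symmetric operators $L^t=(1-t)L_\kappa+tL'$, $0\le t\le1$, we obtain
$$\|M\psi\|\le C'(\|L^t\psi\|+\|\psi\|).$$
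The same kind of bound follows for $\|H\psi\|$, and then for $\|\mathsf D\psi\|$. Thus $L^t\pm i$ are bounded below on $W$ with its joint graph norm. They are surjective for $t=1$, and hence for $t=0$ by (F3). By (F2), $L_\kappa$ is self-adjoint.

**Step 3: the Fredholm property.** Let $u$ be a real continuous function with $u(0)=1$, supported in $\{|t|\le1/(2C)\}$. By (F1),
$$K:=au(L_\kappa)=a(\mathsf D+i)^{-1}\cdot(\mathsf D+i)u(L_\kappa)\in\mathcal K.$$
By (11), $\|u(L_\kappa)\xi\|\le2\|K\xi\|$ for all $\xi$. If $(k_\alpha)$ is an approximate unit of $\mathcal K$, then
$$\|u(L_\kappa)(1-k_\alpha)\|\le2\|K(1-k_\alpha)\|\to0.$$
So $u(L_\kappa)\in\mathcal K$. Since $F^2+u^2$ is bounded away from zero, $L_\kappa$ is Fredholm.

**Step 4: the index.** The operator $\Lambda_\kappa=(1+L_\kappa^2)^{-1/2}$ is a $\Gamma$-even bijection onto $W$. By (F1), $\Lambda_\kappa^{-1}\Lambda_{\kappa_1}$ is an invertible element of $\mathcal N$. The operator
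$$F(L_\kappa)\,\Lambda_\kappa^{-1}\Lambda_{\kappa_1}=\kappa\,\mathsf D\Lambda_{\kappa_1}+\gamma H\Lambda_{\kappa_1}$$
is norm continuous in $\kappa$. Hence $\operatorname{ind}L_\kappa$ is constant on $(0,\kappa_1]$.

Choose $n>\|a\|$ and $v\in C_c(\mathbb R)$ with $0\le v\le1$ and $v=1$ on $[-n,n]$. Then $\|a(1-v(H))\psi\|\le\|H\psi\|$. Also $av(H)=a'R$, where $a'=a(H+i)v(H)\in\mathcal B$. So (11) implies (3) with $a'$ in place of $a$. Theorem C identifies the constant index with $\langle[H],[D]\rangle$. ∎

## 6. Proofs of Theorem A and the corollaries

For $0<r<g$ put $V_r=(r^2-H^2)_+\in\mathcal B$. Then
$$r^2|\psi|^2\le|H\psi|^2+\langle\psi,V_r\psi\rangle.\tag{12}$$

**Proof of Theorem A.** The potential is tame. Choose $b$ and $V$ as in the definition of $\beta$, with $\kappa b<2$. Then
$$2|H\psi|^2\pm\kappa q_H(\psi)\ge(2-\kappa b)|H\psi|^2-\kappa\langle\psi,V\psi\rangle.$$
Together with (12), this gives (2) for $M=H$ and $\kappa_1=\kappa$. So Theorem B applies.

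The first bound in (1) follows from Lemma 5 and (12) by letting $r\uparrow g$. The third follows in the same way from $\pm q_H(\psi)\le\|[D,H]\|\,|\psi|^2$.

For the second, suppose $[D,R]=-RZ$. Then (9) gives $q_H(\psi)=i\langle\psi,Z(H+i)\psi\rangle$. For every $t>0$ we get
$$\pm q_H(\psi)\le\tfrac12\|Z\|\Big(t|\psi|^2+t^{-1}\big(|H\psi|^2+|\psi|^2\big)\Big).\tag{13}$$
Take $t=\sqrt{1+r^2}$, use (12), and let $r\uparrow g$. ∎

**Remark.** In the setting of [D2, D3], apply (13) fibrewise. Take $t=\sqrt{1+\hat c^2}$ outside the compact set, and take $t$ large on it. On the compact set, the resulting constant $C$ is absorbed by $C\le\eta H_x^2+(C-\eta H_x^2)_+$, whose last term is compact. This gives $\beta\le\hat\delta\sqrt{1+\hat c^2}/\hat c^2$, and hence the improvement stated in the introduction.

**Proof of Corollary 1.** In the first case put $d=\|H-M\|$. Choose $r\in(d,g)$ with $\kappa\|[D,M]\|<2r(r-d)$. By (12),
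$$2\operatorname{Re}\langle M\psi,H\psi\rangle\ge(2-d/r)|H\psi|^2-dr|\psi|^2\ge2r(r-d)|\psi|^2-2\langle\psi,V_r\psi\rangle.$$

In the second case take $M=G(H)$. Choose $r<g$ with $G(r)=1$ and $\kappa\|[D,M]\|<2r$. Then $2MH\ge2r-2(r-MH)_+$, and $(r-MH)_+\in\mathcal B$.

In both cases $M$ is bounded and $\pm q_M(\psi)\le\|[D,M]\|\,|\psi|^2$. So (2) holds with $\kappa_1=\kappa$. ∎

**Proof of Corollary 2.** The direct integral $H$ is a potential. Choose $b>0$ with $\kappa b<2$, and a compact set $K$ outside which $H_x$ is invertible and $\|[D,H^{-1}]_x\|\le b$. For $x\notin K$,
$$[D,R]_x=H_xR_x\,[D,H^{-1}]_x\,H_xR_x.$$
Hence $[D,R]_x$ is bounded on $\Omega$, and $R$ is Lipschitz. By (9), $q_H(\psi)=\int_\Omega q_x\,dx$, where
$$q_x=-i\big\langle(H_x-i)\psi(x),\,[D,R]_x(H_x+i)\psi(x)\big\rangle.$$
For $x\notin K$, the formula for $[D,R]_x$ gives $|q_x|\le b\|H_x\psi(x)\|^2$.

For $x\in K$ and $\lambda\ge1$, put $N_{x,\lambda}=(H_x^2+1)^{1/2}(H_x^2+\lambda^2)^{-1/2}\le1$. Then
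$$|q_x|\le\|[D,R]_xN_{x,\lambda}\|\,\big(\|H_x\psi(x)\|^2+\lambda^2\|\psi(x)\|^2\big).$$
The operator $[D,R]_x$ is compact, and $N_{x,\lambda}^2$ decreases strongly to $0$ as $\lambda\to\infty$. So the continuous functions $x\mapsto\|[D,R]_xN_{x,\lambda}\|$ decrease to $0$. By Dini's theorem, one of them is at most $b/2$ on $K$. For this $\lambda$ we use
$$\tfrac b2(H_x^2+\lambda^2)\le bH_x^2+\tfrac b2(\lambda^2-H_x^2)_+.$$
Multiply the last term by a nonnegative compactly supported cutoff equal to $1$ on $K$. This gives an element $V\in\mathcal A$ showing that $\beta\le b$. So Theorem A applies.

On the line or the circle, take $D=-i\partial_x$. The spectral flow of a gap-continuous family is the winding number of $U_x=-e^{i\pi G(H_x)}$ [BLP, Wa]. By the Gohberg–Krein index theorem, $\langle[H],[D]\rangle$ is minus this winding number. Finally, $\kappa\partial_x+H=i(\kappa D+iH)^*$. ∎

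**Example (Rellich's family).** For $\theta\in\mathbb R/\pi\mathbb Z$, let $H_\theta=-\partial_y^2$ on $L^2(0,1)$, with boundary conditions
$$u(0)=0,\qquad u(1)\cos\theta=u'(1)\sin\theta.$$
Let $\varphi\ne0$ solve $\varphi''=i\varphi$ with $\varphi(0)=0$. Then
$$R_\theta f=R_0f+\frac{(R_0f)'(1)\sin\theta}{\varphi(1)\cos\theta-\varphi'(1)\sin\theta}\,\varphi.$$
The denominator never vanishes, because $-i$ is not an eigenvalue of $H_\theta$. So the resolvent is smooth in $\theta$.

Zero is an eigenvalue only at $\theta=\pi/4$, and it is simple. It crosses upwards, since the quadratic form of $H_\theta$ is $\|u'\|^2-\cot\theta\,|u(1)|^2$. Corollary 2 gives
$$\operatorname{Ind}(\kappa\partial_\theta+H)=1\qquad\text{for all }\kappa>0.$$

For small $\theta<0$ we have $H_\theta\ge0$, whereas the lowest eigenvalue tends to $-\infty$ as $\theta\downarrow0$. So $F(H_\theta)$ jumps in norm at $\theta=0$. The example lies outside [SS], whose hypotheses force $F(H)$ to be Lipschitz [SS, §6]. It also lies outside the constant-domain theorems of [RS, KL, D1, D2, D3].

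## 7. Proof of Theorem D

**Part 1.** Let
$$H_x=g\begin{pmatrix}0&e^{-2ix_1}\\e^{2ix_1}&0\end{pmatrix}.$$
In the odd case take $D=-i\partial_1$ on $\mathbb R$ and $\mathcal A=C_0(\mathbb R,M_2(\mathbb C))$. In the even case take the Dirac operator on $\mathbb R^2$, with $D_0=-i\partial_1+\partial_2$, and $\mathcal A=C_0(\mathbb R^2)$.

We have $H^2=g^2$, $\|[D,H]\|=2g$ and $R=(H-i)/(1+g^2)$. So each right-hand side in (1) equals $2/g$.

Multiply the components by the phases $e^{\pm ix_1}$ and take Fourier transforms. The two Callias operators become multiplication by
$$\begin{pmatrix}\kappa(\xi-1)&ig\\ig&\kappa(\xi+1)\end{pmatrix}\ \ (\xi\in\mathbb R),\qquad\begin{pmatrix}g&\kappa(\bar\xi+1)\\\kappa(\xi-1)&-g\end{pmatrix}\ \ (\xi\in\mathbb C).$$
For real $\xi$ the determinants are $\pm(g^2+\kappa^2(\xi^2-1))$. These have a real zero whenever $\kappa\ge g$, and then the operators are not Fredholm. Theorem A now forces $\beta=2/g$.

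**Part 2.** Take $D=-i\partial_x$ and $\mathcal A=C_0(\mathbb R,\mathcal K(\ell^2\oplus\ell^2))$. Put $s=1/\kappa<1$ and $\nu=\sqrt{1-s^2}$. Choose $l>0$ with $\cos\nu l=-s$ and $\sin\nu l=\nu$.

For an isometry $v$ of $\ell^2$, put
$$B_v=\begin{pmatrix}0&-v^*\\v&0\end{pmatrix},\qquad N_v=s\sigma_3-B_v.$$
On $\ell^2\oplus\operatorname{Ran}v$ we have $N_v^2=-\nu^2$, and so $e^{lN_v}=-s+N_v$ there. On $0\oplus\ker v^*$ we have $N_v=-s$. Therefore
$$e^{lN_v}=\begin{pmatrix}0&v^*\\-v&*\end{pmatrix}.\tag{14}$$

Let $S$ be the unilateral shift. Set $B(x)=B_1$ on $[0,l)$, $B(x)=B_{S^k}$ on $[l,2l]$, and $B(x)=0$ elsewhere. Let $O_x$ be the unitary solution of $O'=OB$ with $O_0=1$, and put
$$H_x=O_x\sigma_3O_x^*.$$
Then $H^2=1$, so $g=1$, $U=1$ and $\langle[H],[D]\rangle=0$. Also $\|[D,H]\|=\sup_x\|[B(x),\sigma_3]\|=2$.

After conjugation by $O$, the operator $\kappa D+iH$ is a nonzero multiple of $\partial_x-s\sigma_3+B(x)$. Consider the equation
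$$\phi'=(s\sigma_3-B)\phi+f,\qquad f\in L^2.$$
On $(-\infty,0]$, its $H^1$ solutions are parametrised by the first component $\xi$ of $\phi(0)$; the second component is determined by $f$. Such a solution continues to an $H^1$ solution on $\mathbb R$ exactly when the first component of $\phi(2l)$ takes a value determined by $f$.

By (14), the upper left entry of the propagator from $0$ to $2l$ is $-S^{*k}$. So the matching condition has the form $S^{*k}\xi=\zeta(f)$, with $\zeta$ linear. The operator $S^{*k}$ is surjective with a $k$-dimensional kernel. Hence $\kappa D+iH$ is surjective with a $k$-dimensional kernel.

**Part 3.** On the circle $\mathbb R/\pi\mathbb Z$, take $D=-i\partial_x$, let $\mathcal A$ be the continuous functions, and put $H=\cot x$. Then $R=e^{-ix}\sin x\in\mathcal A$ and $\|[D,R]\|=1$. Thus $g=\infty$ and $\beta\le1$. The unitary $U$ has winding number $-1$, so $\langle[H],[D]\rangle=1$.

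On $(0,\pi)$, the solutions of $(\kappa D+iH)\psi=0$ are the multiples of $(\sin x)^{1/\kappa}$. This function lies in $\operatorname{Dom}H$ only if $\kappa<2$. For $\kappa\ge2$ the Callias operator is therefore injective on $W$, and it cannot have index $1$. Theorem A forces $\beta=1$.

**Part 4.** Let $H$ be the odd potential of Part 1 with $g=1$. The family $x\mapsto\bigoplus_{n\ge1}H_{nx}$ is a strongly continuous family of self-adjoint unitaries. It is therefore a bounded potential for $C_0(\mathbb R,\mathcal K(\ell^2\otimes\mathbb C^2))$. The $n$-th summand of its Callias operator is unitarily equivalent to $n\kappa D+iH$. By Part 1, this is not Fredholm once $n\kappa\ge1$. ∎
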